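# The exact range of vanishing for integral structures in the $p$-adic holomorphic discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosse-Klönne proved that his lattices in the holomorphic discrete series on Drinfeld's symmetric space have no higher cohomology when the weight is strongly dominant. We prove vanishing on a second, explicit region of weights. Over a $p$-adic field whose residue field has at least four elements, we show that vanishing holds for no other weight. Over $\mathbb Q_2$ it holds for infinitely many other weights.

## 1. Introduction

Let $K$ be a non-archimedean local field with integers $\mathcal O_K$, uniformizer $\pi$ and residue field $k=\mathbb F_q$. Let $d\ge1$, $n=d+1$, and $\hat K=K(\hat\pi)$ with $\hat\pi^n=\pi$. Let $X$ be Drinfeld's symmetric space of dimension $d$, and $\mathfrak X$ its semistable formal model [M].

Let $V$ be an irreducible algebraic representation of $\mathrm{GL}_d$ over $K$, with highest weight $a_1\ge\dots\ge a_d$, and let $V_0$ be a $\mathrm{GL}_d/\mathcal O_K$-stable lattice in it. Grosse-Klönne [GK2] attaches to $V_0$ an equivariant coherent sheaf $\mathcal V=\mathcal V_{\mathcal O_{\hat K}}$ on $\mathfrak X$. It is a lattice in Schneider's holomorphic discrete series bundle [S]. Put
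$$\mathcal F=\mathcal V/\hat\pi\mathcal V,\qquad |V|=\sum a_j,\qquad b_j=a_j-|V|/n .$$
Call a sheaf *acyclic* if its cohomology vanishes in positive degrees, and *null* if it vanishes in all degrees.

**Previous results.** The representation $V$ is *strongly dominant* if $b_d\ge0$. The main theorem of [GK2] (Theorem 4.5) says that $\mathcal V$ and $\mathcal F$ are then acyclic, and hence $H^0(\mathcal V)/\hat\pi=H^0(\mathcal F)$. That paper also notes that vanishing fails for $d=2$, $a=(8,3)$.

For $d=1$ the cohomology was determined by Teitelbaum [T] and Grosse-Klönne [GK1], and Junger [J] treats more general equivariant line bundles. Eur, Fink and Larson [EFL] prove vanishing theorems on wonderful varieties, a class that includes the components of $\mathfrak X\otimes k$. Their line bundles come from generalized permutohedra, and those needed here generally do not. For $d\ge2$ I know of no earlier enlargement of the range in [GK2], and of no converse.

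**New results.** Let $\theta\in(0,1]$ represent the common class of the $b_j$ modulo $\mathbb Z$, and put
$$u=\sum_j\max(b_j-\theta,0),\qquad v=\sum_j\max(\theta-b_j,0).$$
Call $V$ *subcritical* if $\theta<1$ and
$$\frac{u}{1-\theta}+\frac v\theta<n .$$

**Theorem A.** Let $K$ and $V_0$ be arbitrary. If $V$ is strongly dominant or subcritical, then $\mathcal V$ and $\mathcal F$ are acyclic and $H^0(\mathcal V)/\hat\pi=H^0(\mathcal F)$. If $V$ is subcritical, both sheaves are null.

**Theorem B.** Suppose that $\operatorname{char}K=0$, and that $q\ge4$ or $\gcd(|V|,n)=1$. Then, for every lattice $V_0$:

1. $\mathcal V$ is acyclic **if and only if** $V$ is strongly dominant or subcritical.
2. $\mathcal V$ is null **if and only if** $V$ is subcritical.

Characteristic zero is used only to know that every integral point of the weight polytope is a weight of $V$. Theorem B holds in any characteristic for $V$ with this property. Its other hypothesis cannot simply be dropped:

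**Theorem C.** Let $\operatorname{char}K=0$ and $d=q=2$. For all large $j$, the sheaf $\operatorname{Sym}^j\Omega_{\mathfrak X}\otimes(\det\Omega_{\mathfrak X})^{-1}$ is acyclic. So $\mathcal V$ is acyclic for $b=(j-1,-1)$ and a suitable $V_0$.

Here $\Omega_{\mathfrak X}$ is the logarithmic cotangent bundle. We do not classify the acyclic weights when $q\le3$ and $\gcd(|V|,n)>1$.

The new cases of Theorem A include all exterior powers $\Lambda^jK^d$ with $0<j<d$. They also include $a=(3,2,2,1)$ for $d=4$, where neither the bundle nor its Serre dual is strongly dominant. For each $d\ge2$ there are finitely many new cases, and at least as many as there are partitions of $d-1$ (take $\theta=d/n$, $u=0$, $v=d-1$).

From [GK2] we borrow the filtration by line bundles and the idea of adding boundary divisors one at a time. Theorem A is proved by deforming the weight through real vectors. Theorem B is proved by constructing cohomology classes and detecting them by residues against finite Poincaré series.

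## 2. Preliminaries

We write $[\,\cdot\,]$ for the indicator of a condition.

### 2.1. The components

Let $E$ be a $k$-vector space of dimension $m$. Let $Y_E$ be the successive blow-up of $\operatorname{Proj}\operatorname{Sym}E$ along all rational linear subvarieties. Its boundary divisors $D_W$ are indexed by the subspaces $0\ne W\subsetneq E$, with $D_W$ lying over the zero locus of $W$. Two of them meet exactly when the subspaces are nested. Write $\Omega_E$ for the logarithmic cotangent bundle, and $\mathcal O(1)$ for the pulled-back hyperplane bundle.

For a real function $f$ on subspaces, with $f(0)=0$ and $f(E)\in\mathbb Z$, put
$$L(f)=\mathcal O(-f(E))\Big(\sum_W\lfloor f(W)\rfloor D_W\Big).$$

A basis $z_1,\dots,z_m$ gives a flag $W_i=\langle z_1,\dots,z_i\rangle$ and a point $\bigcap_{i<m} D_{W_i}$, its *corner*. Removing all other boundary divisors leaves a chart with coordinates $z_i/z_{i+1}$, and these charts cover $Y_E$. On this chart $\Omega_E$ has the frame $\operatorname{dlog}(z_i/z_m)$. For integer-valued $f$, the bundle $L(f)$ is generated there by $\prod z_i^{f(W_{i-1})-f(W_i)}$. The following facts are read off from these generators (compare [GK2, §1]).

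**(F1)** We have $D_W=Y_W\times Y_{E/W}$, and $\Omega_E|_{D_W}$ is an extension of $\mathcal O$ by $\Omega_W\boxplus\Omega_{E/W}$. If $f(W)\in\mathbb Z$, then
$$L(f)|_{D_W}=L(f|_W)\boxtimes L(f/W),\qquad (f/W)(W'/W)=f(W')-f(W).$$

**(F2)** For $0\ne H\subset E$, projection defines a morphism $\mathrm{pr}:Y_E\to Y_H$, and $\mathrm{pr}^*L(f)=L(f(\,\cdot\cap H))$. The sheaf $\mathrm{pr}^*\Omega_H$ is a subbundle of $\Omega_E$. If $H$ is a hyperplane, the quotient is $L([W\not\subset H])$.

**(F3)** We have $\det\Omega_E=L(\dim W)$. For a line $\ell$, the bundle $L([\ell\subset W])$ is trivial.

Given a basis, put $E_{\ge j}=\langle z_j,\dots,z_m\rangle$ and $E_{>j}=E_{\ge j+1}$. Let
$$\sigma(W)=\{j:\ W\cap E_{\ge j}\ne W\cap E_{>j}\}.$$
By (F2), $\Omega_E$ is filtered by the line bundles $L([j\in\sigma(W)])$, $j<m$. So for a representation $M$ of $\mathrm{GL}_{m-1}$, the associated bundle $M(\Omega_E)$ is filtered by the line bundles
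$$L\Big(\sum_{j\in\sigma(W)}\mu_j\Big),\qquad \mu\text{ a weight of }M,\quad\mu_m:=0.\tag{1}$$

### 2.2. The lattices

Let $\mathbf E$ be the $K$-space of linear forms defining $X$, with volume element $\mathrm{vol}$. The components of $\mathfrak X\otimes k$ correspond to the vertices of the building, that is, to homothety classes of lattices $\Lambda\subset\mathbf E$. The component of $\Lambda$ is $Y_E$ with $E=\Lambda/\pi\Lambda$, and its generic point gives the Gauss valuation $\operatorname{val}_\Lambda$. Along $D_W$ it meets the component of the preimage $\Lambda_W\subset\Lambda$ of $W$. The bundle $\Omega_{\mathfrak X}$ restricts to $\Omega_E$.

We will also need spaces $\mathbf E$ of smaller dimension, with the same $\hat K$. So let $\theta\in\frac1n\mathbb Z$ satisfy $\theta\dim\mathbf E\in\mathbb Z$. Let $\omega^\theta$ be the sheaf on $\mathfrak X$ of sections $f$ of $\mathcal O_X(-\theta\dim\mathbf E)\otimes\hat K$ such that
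$$\operatorname{val}_\Lambda(f)+\theta\operatorname{val}_\Lambda(\mathrm{vol})\ge0$$
along every component. For an $\mathcal O_K$-free representation $N$ of $\mathrm{GL}_{\dim\mathbf E-1}$, put
$$\mathcal V(N,\theta)=N(\Omega_{\mathfrak X})\otimes\omega^\theta.$$
This sheaf is unchanged by $(N,\theta)\mapsto(N\otimes\det,\theta-1)$. If $\mu$ is a weight of $N$, we call $(\mu_j+\theta)_j$ a *normalized weight*.

The sheaf $\mathcal V$ of [GK2] is $\mathcal V(N,\theta)$ for $N=V_0\otimes\det^{-\theta-|V|/n}$, whose normalized highest weight is $b$. To see this, let $\Xi_0,\dots,\Xi_d$ be the coordinates used there. The automorphy factor of [GK2, §4] describes the action on the frame $\Xi_0\,d(\Xi_j/\Xi_0)$ of $\Omega_X(1)$. So the generic fibre is $V(\Omega_X(1))=N(\Omega_X)(-n\theta)$. At a vertex of the standard apartment, a primitive vector of normalized weight $\rho$ has valuation $\sum\rho_j\operatorname{val}_\Lambda(\Xi_j/\Xi_0)$. This gives the formula of [GK2, Theorem 4.2]. Both lattices are $\mathrm{SL}_n(K)$-stable and determined at the generic points of the components, so they agree.

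Write $\omega^\theta=\bigoplus_{i=0}^{n-1}\hat\pi^i\mathcal M_i$ with line bundles $\mathcal M_i$ on $\mathfrak X$. Let $X_i$ be the reduced union of the components with $\theta\operatorname{val}_\Lambda(\mathrm{vol})+i/n\in\mathbb Z$. Then $\mathcal M_{i-1}=\mathcal M_i(-X_i)$, where $\mathcal M_{-1}=\pi\mathcal M_{n-1}$. Therefore
$$\mathcal F=\bigoplus_i\big(N(\Omega_{\mathfrak X})\otimes\mathcal M_i\big)\big|_{X_i}.$$
Each component $Y=Y_E$ lies in exactly one $X_i$. Its neighbour along $D_W$ lies in the same $X_i$ exactly when $\theta\dim W\in\mathbb Z$. Restriction to $Y$ gives a surjection
$$\mathcal F\to\mathcal F_Y:=\bar N(\Omega_E)\otimes L(\theta\dim W),\qquad\bar N=N/\pi N.$$

For a rational section $s$ of a twist $\bar N(\Omega_E)\otimes\mathcal O(j)$, define
$$o_W(s)=\operatorname{ord}_{D_W}(s)+\theta\dim W.$$
Then $\mathcal F_Y$ is defined by the conditions $o_W\ge0$. Let $\mathcal F_Y^!\subset\mathcal F_Y$ be defined by $o_W>0$ for all $W$. Extension by zero embeds $\mathcal F_Y^!$ in $\mathcal F$.

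Let $\mathcal F^\vee$ be the reduction of $\mathcal V(N^*,1-\theta)$. If $K_Y$ is the canonical bundle, (F3) gives
$$(\mathcal F^\vee)^!_Y=\mathcal F_Y^*\otimes K_Y.\tag{2}$$

## 3. Proof of Theorem A

For a subspace $0\ne S\subset E$, put
$$\varphi_S(W)=\lfloor\theta\dim W\rfloor-[\,S\subset W\ne E\text{ and }\theta\dim W\in\mathbb Z\,].$$

**Lemma 1.** If $\bar N(\Omega_E)\otimes L(\varphi_S)$ is acyclic (resp. null) for every $S$, then so are $\mathcal F$ and $\mathcal V$.

*Proof.* Fix a lattice $\Lambda_0$. Represent each vertex by its smallest lattice $\Lambda\supset\Lambda_0$, and enumerate the vertices by increasing length of $\Lambda/\Lambda_0$. Each length occurs finitely often.

Let $S\ne0$ be the image of $\Lambda_0$ in $\Lambda/\pi\Lambda$. The neighbour along $D_W$ comes earlier if $S\subset W$. Otherwise it is represented by $\pi^{-1}\Lambda_W$ and comes later.

Filter $\mathcal F$ by the kernels of restriction to the first $i$ components. The graded pieces are the bundles in the statement, and $\mathcal F$ is the inverse limit of the quotients. These quotients are acyclic, with surjective transition maps on $H^0$. The claim for $\mathcal F$ follows by Mittag-Leffler. The same argument applies to $\mathcal V=\varprojlim\mathcal V/\hat\pi^i$. ∎

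The equality $H^0(\mathcal V)/\hat\pi=H^0(\mathcal F)$ follows from $H^1(\mathcal V)=0$.

### 3.1. Subcritical weights

For $x\in\mathbb R^m$ write $x(I)=\sum_{j\in I}x_j$. Call $x$ *tame* if $\kappa=\sum x_j$ is an integer with $0<\kappa<m$, and $x(I)<\kappa$ whenever $|I|=\kappa$. By taking complements and averaging, a tame vector satisfies
$$x(I)<|I|\ \text{ if }|I|\ge\kappa,\qquad x(I)>0\ \text{ if }|I|\ge m-\kappa.\tag{3}$$

**Lemma 2.** Let $x$ be tame. Let $I\sqcup J$ be a partition of the indices into non-empty sets, with $x(I)\in\mathbb Z$. Then $x|_I$ or $x|_J$ is tame.

*Proof.* Suppose $x(I)\ge|I|$. Then (3) gives $|I|<\kappa$, and so $x(J)>0$. Also $|J|-x(J)\ge m-\kappa$. By (3), every subset of $J$ of size $|J|-x(J)$ has positive sum, so $x|_J$ is tame.

Suppose $x(I)\le0$. Then $|J|>\kappa$, so $\kappa\le x(J)<|J|$. Again $x|_J$ is tame by (3).

By symmetry we may now assume $0<x(I)<|I|$ and $0<x(J)<|J|$. If neither restriction is tame, the union of two violating subsets has size $\kappa$ and sum at least $\kappa$. This is impossible. ∎

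A *rounding* of $x$ is an integer-valued function $\varphi$ on subspaces of $E$, with $\varphi(0)=0$ and $\varphi(E)=\kappa$, such that
$$x(\sigma(W))-1\le\varphi(W)\le x(\sigma(W))\quad\text{for all }W.$$

**Proposition 3.** If $\varphi$ is a rounding of a tame vector $x$, then $L(\varphi)$ is null.

*Proof.* We use induction on $m$. There are no tame vectors for $m=1$.

Suppose two roundings $\varphi'\le\varphi$ of $x$ differ at a single $W$. Then $\varphi(W)=x(\sigma(W))$, and by (F1)
$$L(\varphi)/L(\varphi')=L(\varphi|_W)\boxtimes L(\varphi/W).$$
For the flags induced by $(E_{\ge j})_j$, the functions $\varphi|_W$ and $\varphi/W$ are roundings of the restrictions of $x$ to $\sigma(W)$ and to its complement. By Lemma 2, induction and the Künneth formula, the quotient is null. So the assertion for a given $x$ does not depend on the rounding.

The tame vectors with sum $\kappa$ form a convex set. If $x'$ in this set is close enough to $x$, every rounding of $x'$ is a rounding of $x$. The truth of the assertion is therefore locally constant, and it suffices to treat $x=(\kappa/n',\dots,\kappa/n')$ with $n'=m$.

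Take $\varphi(W)=\lfloor\kappa\dim W/m\rfloor$. Then $0\le\varphi(W)<\dim W$, and $\dim W$ is the codimension of the centre that produces $D_W$. No centre lies in an earlier exceptional divisor. Pushing forward through the blow-ups one at a time gives
$$H^*(Y_E,L(\varphi))=H^*(\mathbb P^{m-1},\mathcal O(-\kappa))=0.\qquad∎$$

Now let $V$ be subcritical, and put $\kappa=n\theta+u-v$. Since $u<n(1-\theta)$ and $v<n\theta$, we have $0<\kappa<n$. The defining inequality is equivalent to $\kappa\theta+u<\kappa$.

Every weight $\mu$ of $N$ satisfies $\sum\max(\mu_j,0)\le u$, by convexity. So $x=(\mu_1+\theta,\dots,\mu_d+\theta,\theta)$ is tame, with sum $\kappa$. By (1), $\bar N(\Omega_E)\otimes L(\varphi_S)$ is filtered by line bundles attached to roundings of these vectors. Proposition 3 and Lemma 1 show that $\mathcal F$ and $\mathcal V$ are null.

### 3.2. Strongly dominant weights

This case is the theorem of [GK2]. We give a new proof, for the following reason. When $n\nmid|V|$, the proof of [GK2, Lemma 3.1(b)] uses that adjacent components never lie in the same $X_i$, and this holds only if $\gcd(|V|,n)=1$.

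**Lemma 4.** Let $\tau>0$ be irrational, $\alpha\in\mathbb R$, $\ell\subset E$ a line, and $P$ a polynomial representation. The following bundles are acyclic whenever $f(E)\in\mathbb Z$.

1. $P(\mathrm{pr}^*\Omega_H)\otimes L(f)$, where $E=H\oplus\ell$, $H\ne0$, $\xi\ge0$ and
$$f(W)=\tau\dim(W\cap H)+\xi[W\not\subset H]+\alpha[\ell\subset W].$$
2. $P(\Omega_E)\otimes L(f)$, where $f(W)=\tau\dim W+\alpha[\ell\subset W]$.

*Proof.* We use induction on $\dim E$, the case $\dim E=1$ being trivial. By (F2), the bundle in part 2 is filtered by bundles as in part 1, with $\xi\in\tau+\mathbb Z_{\ge0}$. So it suffices to prove part 1.

*The case $\xi=0$.* Since $\tau\dim H\notin\mathbb Z$, we may assume $0<\alpha<1$ by (F3). Then
$$\lfloor f(W)\rfloor=\lfloor\tau\dim(W\cap H)\rfloor+\delta(W),$$
where $\delta$ takes values in $\{0,1\}$, vanishes unless $W\supsetneq\ell$, and has $\delta(E)=1$. By the projection formula it suffices to show that $R\mathrm{pr}_*L(\delta)=0$ for every such $\delta$. We do this by a separate induction on $\dim E$.

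If $\delta$ vanishes on proper subspaces, then $L(\delta)=\mathcal O(-1)$. The variety $Y_E$ maps birationally onto the $\mathbb P^1$-bundle over $Y_H$ formed by the lines through the centre of projection. A birational morphism $g$ of smooth projective varieties over a perfect field satisfies $Rg_*\mathcal O=\mathcal O$ [CR]. Since $\mathcal O(-1)$ has degree $-1$ on these lines, $R\mathrm{pr}_*\mathcal O(-1)=0$.

Raising $\delta(W)$ from $0$ to $1$ produces the quotient $L(\delta|_W)\boxtimes L(\delta/W)$. On $D_W$, the map $\mathrm{pr}$ is the product of $Y_W\to Y_{W\cap H}$ with an isomorphism. So this quotient has zero derived direct image, by induction.

*The general case.* Increase $\xi$ from $0$, keeping $\xi+\alpha$ fixed. The bundle $L(f)$ grows at finitely many values of $\xi$. It grows along those $D_W$ with $W\not\subset H$, $\ell\not\subset W$ and $f(W)\in\mathbb Z$. As $\tau$ is irrational, the $W$ occurring at one value of $\xi$ have equal dimension, so their divisors are disjoint.

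For such a $W$, the function $f|_W$ is of type 1 with $\alpha=0$, unless $Y_W$ is a point. The function $f/W$ is of type 2. By (F1), $P(\mathrm{pr}^*\Omega_H)|_{D_W}$ is filtered by bundles $P_1(\mathrm{pr}^*\Omega_{W\cap H})\boxtimes P_2(\Omega_{E/W})$ with $P_1,P_2$ polynomial. Each successive quotient is thus acyclic, by induction and Künneth. ∎

**Proposition 5.** If $N$ is polynomial and $\theta\ge0$, then $\mathcal V(N,\theta)$ and its reduction are acyclic.

*Proof.* By Lemma 1 it suffices to show that $P(\Omega_E)\otimes L(\varphi_S)$ is acyclic for all polynomial $P$. We use induction on $\dim E$.

Choose a line $\ell\subset S$, and a small $\epsilon>0$ with $\theta+\epsilon$ irrational. Then
$$\varphi_\ell(W)=\big\lfloor(\theta+\epsilon)\dim W-\epsilon\dim E\cdot[\ell\subset W]\big\rfloor,$$
so Lemma 4 settles the case $S=\ell$.

To pass from $\varphi_\ell$ to $\varphi_S$, raise the value at each $W$ with $\ell\subset W$, $S\not\subset W$ and $\theta\dim W\in\mathbb Z$, in order of decreasing dimension. The quotient at $W$ is
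$$P(\Omega_E)|_{D_W}\otimes\big(L(\varphi_\ell)\boxtimes L(\varphi_{(S+W)/W})\big).$$
It is acyclic by (F1) and induction. ∎

A representation whose weights have non-negative entries is polynomial. So Proposition 5, with $\theta$ taken in $[0,1)$, covers every strongly dominant $V$. This proves Theorem A.

## 4. Finite Poincaré series

Fix a basis $z_1,\dots,z_m$ of $E$, with $m\ge2$, and a representation $M$ of $\mathrm{GL}_{m-1}$ over $k$. For $y\in(\theta+\mathbb Z)^m$ and $w\in M$, write
$$z^yw=\prod_j z_j^{y_j-\theta}\cdot w\big(\operatorname{dlog}(z_1/z_m),\dots,\operatorname{dlog}(z_{m-1}/z_m)\big).$$
The last factor is the section of $M(\Omega_E)$ given by $w$ in the indicated frame. A section that is regular off the boundary has a Laurent expansion in such monomials at the corner.

**Lemma 6.** Let $\vartheta\in\theta+\mathbb Z$ be a lower bound for the entries of all normalized weights of $M$. Let $w\in M$ have normalized weight $\rho$, and let $\eta\ge0$. Suppose that:

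- (a) $y_1+\dots+y_i>\eta$ for $1\le i<m$.
- (b) $\eta-(q-1)<y_j\le\vartheta+q-2$ for all $j$.
- (c) For some $1\le r<m$, we have $y_j<\rho_j$ for $j\le r$. If $r<m-1$, all $\rho_j$ and $y_j$ with $j>r$ equal $\vartheta$.

Then there is a section $s$, regular off the boundary and of the same degree as $z^yw$, with $o_W(s)>\eta$ for all $W$. Its coefficient of $z^y$ is $w$ plus vectors of other weights.

*Proof.* After twisting by a power of $\det$ we may assume $\theta=\vartheta$, so that $M$ is polynomial. Put $\mu_j=\rho_j-\vartheta$ and $g_j=y_j-\vartheta$. Let $s$ be the sum of the monomials $\ell^yw$ over all bases
$$\ell=(\ell_1,\dots,\ell_r,z_{r+1},\dots,z_m),\qquad\ell_j\in z_j+E_{>j}.$$
The changes of frame are triangular, with diagonal entries $z_j/\ell_j$. So the component of $s$ of weight $\mu$ is
$$z^yw\cdot\prod_{j\le r}\ \sum_{\lambda\in E_{>j}}\Big(\frac{z_j}{z_j+\lambda}\Big)^{\rho_j-y_j}.$$
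By (c), the product is regular at the corner with value $1$. This proves the last assertion.

The expression $w(\omega_1,\dots,\omega_{m-1})$ is a homogeneous polynomial of degree $\mu_j$ in each $\omega_j$. So in any local frame, $s$ is $z_m^{g_m}$ times a constant linear function of $H_1\otimes\dots\otimes H_r$, where
$$H_j=\sum_{\ell\in z_j+E_{>j}}\Phi_j(\ell),\qquad\Phi_j(\ell)=\ell^{g_j}\operatorname{dlog}(\ell/z_m)^{\otimes\mu_j}.$$

Fix $W$. Put $\sigma=\sigma(W)$ and $l_j=\dim(W\cap E_{>j})=|\sigma\cap(j,m]|$. For $\ell\notin W$ and $\lambda\in W$, both $\lambda/\ell$ and the logarithmic form $d(\lambda/\ell)$ vanish along $D_W$. Hence there is a Taylor expansion
$$\Phi_j(\ell+\lambda)=\sum_{i\ge0}\Phi^{(i)}(\lambda),$$
where $\Phi^{(i)}$ is a homogeneous polynomial of degree $i$ on $W$ whose coefficients have order at least $i$ along $D_W$.

Suppose $j\notin\sigma$. Then $z_j+E_{>j}$ avoids $W$ and is a union of cosets of $W\cap E_{>j}$. A polynomial of degree less than $(q-1)l$ sums to zero over $k^l$. Thus $\operatorname{ord}_{D_W}H_j\ge(q-1)l_j$.

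Suppose $j\in\sigma$. We claim that $\operatorname{ord}_{D_W}H_j\ge g_j$. This is clear if $g_j\le0$, and it is clear for the terms with $\ell\in W$. Pick $z^*\in W\cap(z_j+E_{>j})$. The other terms fall into sums
$$\sum_{c\in k^\times}\Phi_j(c\ell+z^*)=\sum_i\Phi^{(i)}(z^*)\sum_{c\in k^\times}c^{g_j-i},\qquad \ell\in E_{>j}\setminus W.$$
The inner sum vanishes for $0\le i<g_j$, because $g_j\le q-2$. This proves the claim.

Adding these estimates gives
$$o_W(s)\ge\sum_{j\in\sigma}y_j+(q-1)\sum_{j\le r,\ j\notin\sigma}l_j.$$
Let $i$ be the least index outside $\sigma$. If $i>r$, the right side equals $y_1+\dots+y_{|\sigma|}$ by (c). If $i\le r$, it is at least
$$(y_1+\dots+y_{i-1})+\sum_{j\in\sigma,\ j>i}(y_j+q-1).$$
In both cases it exceeds $\eta$, by (a) and (b). ∎

From now on $\theta\in(0,1]$, and vectors have entries in $\theta+\mathbb Z$. A vector is *dominated* by $\beta$ if it lies in the convex hull of the permutations of $\beta$. It is *balanced* if it is non-decreasing and its entries differ by at most $1$. A balanced vector is determined by its length and its sum, and it increases entrywise with the sum. It is dominated by every vector of the same length and sum.

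**Lemma 7.** Let $e\ge1$ and $0\le\eta\le1$, with $\eta\equiv(e+1)\theta \pmod{\mathbb Z}$. Let $y$ be the vector of length $e+1$ and sum $\eta$ whose proper partial sums lie in $(\eta,\eta+1]$. Let the normalized weights of $M$ be exactly the vectors dominated by $b_1\ge\dots\ge b_e$. Assume one of the following:

- $\eta<\theta<1$, $b_e\ge\theta$ and $\sum(b_j-1)>0$;
- $q\ge4$, $b_e\ge1+\theta$ and $b_1\ge2+\theta$.

Then there is a section, regular off the boundary, with all $o_W>\eta$ and with non-zero coefficient of $z^y$.

*Proof.* We apply Lemma 6 with $\vartheta=\theta$ and $r=e$.

In the first case all $y_j$ lie in $\{\theta-1,\theta\}$, which gives (b). The sum $y_1+\dots+y_e=1+\eta-\theta$ is the least positive number in its class modulo $\mathbb Z$, so it is at most $\sum(b_j-1)$. Hence some permutation $\rho$ of the balanced weight satisfies $\rho_j\ge y_j+1$ for all $j\le e$.

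In the second case $-1\le y_j\le1+\theta$ for all $j$, and $y_j\le\theta$ for $j>1$. Take $\rho=b$. ∎

**Corollary 8.** Let $\dim\mathbf E=e\ge1$, with $e\theta\in\mathbb Z$. Let the normalized weights of $N\neq0$ be exactly the vectors dominated by $b_1\ge\dots\ge b_{e-1}\ge0$. If $\theta=1$ or $\sum(b_j-1)>0$, then $\mathcal V(N,\theta)$ has a global section with non-zero restriction to any prescribed component.

*Proof.* If $\theta=1$, then $N\otimes\det$ is polynomial. Evaluate a primitive vector on the global forms $\operatorname{dlog}(z_j/z_e)$, where $z$ is a basis of the given lattice.

If $\theta<1$, Lemma 7 with $\eta=0$ gives a non-zero section of $\mathcal F_Y^!\subset\mathcal F$. It lifts by Proposition 5. ∎

## 5. Constructing cohomology classes

Assume that the normalized weights of $N$ are exactly the vectors dominated by $b$. Let $\beta_1\le\dots\le\beta_d$ be the $b_j$ in increasing order, and put
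$$B_t=-\sum_{j\le t}\beta_j,\qquad A_t=\sum_{j>t}(\beta_j-1).$$

Fix $1\le t\le d$ and put $e=d-t$. Let $M\subset\bar N$ be the sum of the weight spaces whose first $t$ normalized entries have the least possible sum, namely $-B_t$. It is a direct summand for $\mathrm{GL}_t\times\mathrm{GL}_e$. Its normalized weights are the pairs of vectors dominated by $(\beta_1,\dots,\beta_t)$ and by $(\beta_{t+1},\dots,\beta_d)$. For $\gamma$ dominated by $(\beta_1,\dots,\beta_t)$, let $M_\gamma$ be the corresponding weight space for the torus of $\mathrm{GL}_t$.

Call $(\gamma;y_1,\dots,y_{t+1})$ *admissible* if:

- (a′) $y_1+\dots+y_i<0$ for $1\le i\le t$.
- (b′) $\beta_t-(q-1)\le y_j<q-1$ for all $j$.
- (c′) For some $1\le r\le t$, we have $y_j\ge\gamma_j$ for $j\le r$. If $r<t$, then $\gamma_j=\beta_t$ and $y_j=\beta_t-1$ for all $j>r$.

These are the hypotheses of Lemma 6 for the $\mathrm{GL}_t$-module $M^*$, with weight $1-\gamma$, exponent $-y$, $\vartheta=1-\beta_t$ and $\eta=0$.

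Fix a lattice $\Lambda$ with basis $z_1,\dots,z_n$ and component $Y$. Put $D_i=D_{W_i}$ and
$$Z=D_{t+1}\cap\dots\cap D_d\cong Y_{W_{t+1}}.$$
We use the frame consisting of $\operatorname{dlog}(z_i/z_{t+1})$ for $i\le t$ and $\operatorname{dlog}(z_i/z_n)$ for $t<i\le d$. By the minimality in the definition of $M$, an $M$-valued section is unchanged when combinations of the last $e$ forms are added to the first $t$. For such sections we may therefore also use the frame $\operatorname{dlog}(z_i/z_n)$.

**Proposition 9.** Let $\Sigma_0\ni[\Lambda],\Sigma_1,\dots,\Sigma_t$ be disjoint sets of vertices, and let $T_i$ be the union of the components in $\Sigma_i$. Assume that $T_i\cap Y=D_i$ near $Z$, for $1\le i\le t$. Let $U$ be an open neighbourhood of $T=T_0\cap\dots\cap T_t$.

Let $s$ be a section of $\mathcal F$ on $U\setminus(T_1\cup\dots\cup T_t)$ that restricts to zero on every component outside $\Sigma_0$. Suppose that
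$$s|_Y=z_1^{y_1}\cdots z_t^{y_t}\,s_+(z_{t+1},\dots,z_n),$$
where $s_+$ is $M_\gamma$-valued and has a non-zero coefficient $w$ at $z_{t+1}^{y_{t+1}}\cdots z_n^{y_n}$. If $(\gamma;y_1,\dots,y_{t+1})$ is admissible, then $H^t(\mathfrak X,\mathcal F)\ne0$.

*Proof.* Let $\mathcal F'\subset\mathcal F$ be the kernel of restriction to the components outside $\Sigma_0$. It is supported on $T_0$. The section $s$ is a Čech $(t-1)$-cocycle for the open sets $U\setminus T_i$, $1\le i\le t$. It therefore defines a class in
$$H^t_{T_1\cap\dots\cap T_t}(U,\mathcal F')=H^t_T(\mathfrak X,\mathcal F').$$
Let $\alpha\in H^t(\mathfrak X,\mathcal F)$ be its image.

Choose $w'\in(M_\gamma)^*\subset M^*$ with $\langle w,w'\rangle\ne0$. Lemma 6 gives a section $s_-(z_1,\dots,z_{t+1})$ on $Y_{W_{t+1}}$. Put
$$s'=s_-\cdot z_{t+2}^{-y_{t+2}}\cdots z_n^{-y_n},$$
a rational section of $\mathcal F^\vee_Y$.

The boundary divisors meeting $Z$ are $D_{t+1},\dots,D_d$ and the $D_W$ with $W\subsetneq W_{t+1}$. At the generic points of the latter, $\Omega_E$ is the direct sum of $\mathrm{pr}^*\Omega_{W_{t+1}}$ and the span of the last $e$ forms of our frame. Hence $o_W(s')=o_W(s_-)>0$. By (2), $s'$ is a section of $\mathcal F_Y^*\otimes K_Y$ near $Z$, with poles only on $D_{t+1},\dots,D_d$. It defines a class
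$$\alpha'\in H^e_Z(Y,\mathcal F_Y^*\otimes K_Y).$$

The sets $T$ and $Z$ meet only at the corner. So the image of $\alpha|_Y\cup\alpha'$ in $H^d(Y,K_Y)=k$ is, up to sign, the residue of $\langle s,s'\rangle$ at the corner. This residue is the constant Laurent coefficient with respect to the logarithmic volume form.

In $s$ the exponents of $z_1,\dots,z_t$ are fixed. In $s'$ the exponents of $z_{t+2},\dots,z_n$ are fixed. All exponent vectors have sum zero. So only the product of the terms $z^y$ and $z^{-y}$ contributes, and the residue is $\pm\langle w,w'\rangle\ne0$. Hence $\alpha\ne0$. ∎

We apply this in two ways. The first gives compactly supported classes.

**Construction I.** Let $(\gamma;y)$ be admissible, with $\eta:=-(y_1+\dots+y_t)\le1$. Assume one of the following:

- (I.0) $t=d$ and $y_{t+1}=\eta$.
- (I.1) $t<d$, $\eta<\theta<1$, $y_{t+1}=\theta$, $\beta_{t+1}\ge\theta$ and $A_t>0$.
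- (I.2) $t<d$, $q\ge4$, $y_{t+1}\in(\eta,\eta+1]$, $\beta_{t+1}\ge1+\theta$ and $\beta_d\ge2+\theta$.

Then $H^t(\mathcal F)\ne0$ and $H^{e}(\mathcal F^\vee)\ne0$.

*Proof.* In case (I.0), take $s_+=z_n^\eta w$ with $0\ne w\in M_\gamma$. Otherwise take the section $s_+$ given by Lemma 7 for $M_\gamma$ and $E'=\langle z_{t+1},\dots,z_n\rangle$. Put $s=z_1^{y_1}\cdots z_t^{y_t}s_+$.

Let $\Sigma_0=\{[\Lambda]\}$ and $\Sigma_i=\{[\Lambda_{W_i}]\}$, so that $T=D_1\cap\dots\cap D_t$. The other boundary divisors meeting $T$ have $W=W_t\oplus W'$ with $0\ne W'\subsetneq E'$. For these,
$$o_W(s)=-\eta+o_{W'}(s_+)>0.$$
So near $T$, and away from $D_1,\dots,D_t$, the section $s$ lies in $\mathcal F_Y^!\subset\mathcal F$. Proposition 9 applies.

The two classes in its proof now come from $H^t(\mathcal F_Y^!)$ and $H^e((\mathcal F^\vee)_Y^!)$. Since they pair non-trivially, $\alpha'$ has non-zero image in $H^e(\mathcal F^\vee_Y)$. This map factors through $H^e(\mathfrak X,\mathcal F^\vee)$, which is therefore non-zero. ∎

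When $y_1+\dots+y_{t+1}=0$, we cannot extend by zero. We spread the section over a fibre of a map of buildings instead.

**Construction II.** Let $(\gamma;y)$ be admissible, with $t<d$ and $\gamma_{t+1}:=\beta_{t+1}\ge0$. Assume that $y_1+\dots+y_{t+1}=0$ and that $y_j\le\gamma_j$ for $j\le t+1$. Assume also that $\theta=1$ or $A_{t+1}>0$. Then $H^t(\mathcal F)\ne0$.

*Proof.* Let $\mathbf H=\langle z_{t+2},\dots,z_n\rangle\subset\mathbf E$. It has dimension $e$, and $e\theta\in\mathbb Z$. Taking images of lattices defines a simplicial map to the building of $\mathbf E/\mathbf H$. The images of $\Lambda,\Lambda_{W_1},\dots,\Lambda_{W_t}$ form a chamber. Let $\Sigma_0,\dots,\Sigma_t$ be the fibres over its vertices, and let $U$ be the complement of all the remaining components.

A chamber is a maximal simplex, so $T\subset U$. The space $W_{t+1}$ maps isomorphically onto the reduction of the image of $\Lambda$. The list of divisors meeting $Z$ then shows that $T_i\cap Y=D_i$ near $Z$.

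Let $N'\subset N$ be the sum of the weight spaces whose first $t+1$ normalized entries are $\gamma_1,\dots,\gamma_{t+1}$. It is a representation of $\mathrm{GL}_{e-1}$. By Corollary 8, there is a global section $s_0$ of $\mathcal V(N',\theta)$ on the formal scheme attached to $\mathbf H$, non-zero on the component of $\Lambda\cap\mathbf H$.

On the generic fibre we have
$$\Omega_X(1)/\mathrm{pr}^*\Omega_{X_{\mathbf H}}(1)=(\mathbf E/\mathbf H)\otimes\mathcal O_X.$$
Lifts of the basis $z_1,\dots,z_{t+1}$ of this quotient define a map
$$\iota:\ \mathrm{pr}^*N'(\Omega_{X_{\mathbf H}})\to N(\Omega_X)\Big(\sum_{j\le t+1}(\gamma_j-\theta)\Big).$$
It does not depend on the lifts, because $\gamma_1+\dots+\gamma_{t+1}$ is the least possible sum of $t+1$ entries of a normalized weight. Put
$$s=\prod_{j\le t+1}z_j^{y_j-\gamma_j}\cdot\iota(\mathrm{pr}^*s_0).$$
This is a section of $N(\Omega_X)(-n\theta)\otimes\hat K$ on all of $X$.

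We claim that $s$ is integral at every vertex $[\Lambda']\in\Sigma_0$. Scale $\Lambda'$ to have the same image as $\Lambda$. It then has a basis $z'$ such that $z_j'\equiv z_j\bmod\mathbf H$ for $j\le t+1$, and the remaining $z'_j$ form a basis of $\Lambda'\cap\mathbf H$. The lifts $z_n'\,d(z_j'/z_n')$ show that $\iota$ is integral at this vertex. The volume elements $z_1\wedge\dots\wedge z_n$ and $z_{t+2}\wedge\dots\wedge z_n$ have equal valuations for $\Lambda'$ and $\Lambda'\cap\mathbf H$. Finally, $\operatorname{val}_{\Lambda'}(z_j)\le0$ for $j\le t+1$, since $z_j$ has primitive image. As $y_j-\gamma_j\le0$, the claim follows.

Thus $s$ is a section of $\mathcal V$ on $U\setminus(T_1\cup\dots\cup T_t)$, an open set that meets only components in $\Sigma_0$. Its restriction to $Y$ is $z_1^{y_1}\cdots z_{t+1}^{y_{t+1}}\bar s_0$, with $\bar s_0\ne0$. Proposition 9 applies. ∎

## 6. Proof of Theorem B

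Suppose that $V$ is neither strongly dominant nor subcritical. We find $t\ge1$ with $H^t(\mathcal F)\ne0$. Then $H^t(\mathcal V)\ne0$ or $H^{t+1}(\mathcal V)\ne0$, so $\mathcal V$ is not acyclic.

Put
$$h=\#\{j:\beta_j\le\theta\},\qquad r=\max\{t:B_t>0\}.$$
Both are at least $1$, and $B_t>0$ for $1\le t\le r$. Write $\langle x\rangle\in(0,1]$ for the representative of $x$ modulo $\mathbb Z$.

For $t\le\min(h,r)$, the *standard choice* takes $\gamma$ and $(y_1,\dots,y_t)$ balanced, with sums $-B_t$ and $-\eta=-\langle B_t\rangle$. Then $y_j\ge\gamma_j$. The $y_j$ lie in $\{\theta-1,\theta\}$ if $\theta<1$, and in $\{-1,0\}$ if $\theta=1$. Since $\beta_t\le\theta$, the standard choice is admissible in both of the following situations:

- $q$ is arbitrary and $y_{t+1}=\theta<1$;
- $q\ge4$ and $y_{t+1}\in\{\theta,1+\theta\}$.

Assume first that $q\ge4$. There are three cases.

**Case 1: $r<h$.** Take $t=r$, the standard choice, and $y_{t+1}=\theta$. We have $0<B_t\le\beta_{t+1}\le\theta$, so $\beta_{t+1}=\theta$ and $\eta=B_t$. Moreover $v=B_t+t\theta$ and $u=A_t+e(1-\theta)$. If $\theta<1$, the assumption that $V$ is not subcritical therefore reads
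$$\frac{A_t}{1-\theta}+\frac{B_t}{\theta}\ge1 .$$

If $B_t<\theta$, then $\theta<1$ and $A_t>0$, so (I.1) applies. If $B_t=\theta$, then $y_j=\gamma_j$ for $j\le t+1$, and either $\theta=1$ or $A_{t+1}=A_t+1-\theta>0$. So Construction II applies.

**Case 2: $r\ge h$, and either $h=d$ or $\beta_d\ge2+\theta$.** Take $t=h$ and the standard choice. If $h=d$, then $\eta=\theta$ and (I.0) applies. Otherwise (I.2) applies.

**Case 3: $r\ge h$, $h<d$, and $\beta_{h+1}=\dots=\beta_d=1+\theta$.** Put $B=B_r$ if $r<d$, and $B=\theta$ if $r=d$. Then $0<B\le1+\theta$, and $B_r-B$ is a non-negative integer. Take $(\gamma_1,\dots,\gamma_r)$ and $(y_1,\dots,y_r)$ balanced, with sums $-B_r$ and $-B$. Continue as follows.

- If $\theta=1$, put $t=r$ and $y_{t+1}=B$.
- If $\theta<1$, put $t=r+\lceil B/\theta\rceil-1$. Put $\gamma_j=1+\theta$ for $r<j\le t$, and $y_j=\theta$ for $r<j\le t+1$.

We have $t\le d$. This needs checking only when $\theta<1$ and $r<d$. In that case the integer $(n-r)\theta-B$ is at least $\theta-1>-1$, hence non-negative, which gives $t\le d$.

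Conditions (a′) and (c′) hold by construction, and $y_j\le2<q-1$. For the lower bound in (b′), it suffices to have $y_1\ge\theta-2$ or $t=1$. If $r\ge2$, the mean of $y_1,\dots,y_r$ is at least $-1$, so $y_1\ge\theta-2$. If $r=1$ and $\theta<1$, then $y_1=-B>-2$, so again $y_1\ge\theta-2$. If $r=1$ and $\theta=1$, then $t=1$. So the data are admissible.

The sum $x=y_1+\dots+y_{t+1}$ lies in $[0,\theta)$.

- If $t=d$, then $x$ is an integer. So $x=0$ and (I.0) applies.
- If $t<d$ and $x>0$, then $\eta=\theta-x<\theta<1$ and $A_t=e\theta>0$. So (I.1) applies.
- If $t<d$ and $x=0$, then $B=B_r$, so $y_j\le\gamma_j$ for all $j\le t+1$. If $\theta<1$, then $e\theta\in\mathbb Z$ forces $e\ge2$, so $A_{t+1}=(e-1)\theta>0$. So Construction II applies.

**The case $\gcd(|V|,n)=1$, with $q$ arbitrary.** Here $j\theta\notin\mathbb Z$ for $0<j<n$. In Case 1, the equality $B_t=\theta$ is then impossible, and the use of (I.1) puts no condition on $q$. Neither does the case $r\ge h=d$.

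It remains to treat $h\le r$ with $h<d$. Take $t=h$. Then $A_t>0$, $B_t>0$, and $\eta=\langle B_t\rangle\notin\{\theta,1\}$. If $\eta<\theta$, apply (I.1) with the standard choice.

If $\eta>\theta$, pass to $(N^*,1-\theta)$ and replace $t$ by $e$. This interchanges the roles of $A_t$ and $B_t$, and $\langle A_t\rangle=\eta-\theta<1-\theta$. So (I.1) applies to $\mathcal F^\vee$ with the standard choice. The second conclusion of Construction I gives $H^t(\mathcal F)\ne0$.

Together with Theorem A, this proves part 1. For part 2, it remains to consider $V$ strongly dominant and not subcritical. Then either $\theta=1$, or $v=0$ and
$$\sum(b_j-1)=u-d(1-\theta)>0.$$
Corollary 8 gives $H^0(\mathcal V)\ne0$. ∎

## 7. Proof of Theorem C

Let $d=q=2$. Let $\mathbb P\to\mathfrak X\otimes k$ be the bundle of rank one quotients of $\Omega_{\mathfrak X}$, with tautological quotient $\mathcal L$. Let $\mathcal G$ be the pullback of $(\det\Omega_{\mathfrak X})^{-1}$. It suffices to show that $\mathcal G\otimes\mathcal L^j$ is acyclic for large $j$. The forms $\operatorname{dlog}(\ell/\ell')$ generate $\mathcal L$ globally.

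*Curves of degree zero.* On each boundary curve $C\cong\mathbb P^1$, (F1) gives $\Omega_{\mathfrak X}|_C=\mathcal O(1)\oplus\mathcal O$. The trivial quotient defines a curve $\tilde C\subset\mathbb P$, which is the only curve of $\mathcal L$-degree zero over $C$. At a triple point the three quotients are distinct, so the curves $\tilde C$ are disjoint.

There are no other curves of degree zero. Such a curve would map onto a curve meeting the interior of a component. It would carry a non-zero vector field on which all the forms $\operatorname{dlog}(\ell/\ell')$ take constant values $c_\ell-c_{\ell'}$. For independent $\ell,\ell'$, additivity gives
$$(c_{\ell+\ell'}-c_\ell)\,\ell+(c_{\ell+\ell'}-c_{\ell'})\,\ell'=0$$
on the curve. So $c_\ell=c_{\ell'}$ unless $\ell/\ell'$ is constant on it, and this happens for at most one plane $\langle\ell,\ell'\rangle$. Hence all $c_\ell$ are equal and the vector field is zero, a contradiction.

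*Contraction.* Apply Stein factorization to the maps defined by $\mathcal L$ on finite unions of components. These contractions glue to a proper map $f:\mathbb P\to\mathbb P'$ that contracts exactly the curves $\tilde C$. We have $\mathcal L=f^*\mathcal L'$, with $\mathcal L'$ ample on every component of $\mathbb P'$.

The curve $C$ has self-intersections $-1$ and $-2$ on the two components containing it, and $\tilde C$ has self-intersection $-1$ in $\mathbb P|_C$. So if $I$ is the ideal of $\tilde C$ in $\mathbb P$, then $I/I^2$ is a quotient of an extension of $\mathcal O(1)$ by $\mathcal O(1)\oplus\mathcal O(2)$. All $I^i/I^{i+1}$ are therefore globally generated. Since $\mathcal G|_{\tilde C}=\mathcal O(-1)$, the theorem on formal functions gives $R^if_*\mathcal G=0$ for $i>0$.

*Uniform Serre vanishing.* Enumerate the components of $\mathbb P$, and filter $f_*\mathcal G$ by the sections vanishing on the first $i$ of them. The graded piece attached to a component $\mathbb P_x$ is a coherent sheaf on $f(\mathbb P_x)$. It depends only on which of the finitely many components meeting $f^{-1}f(\mathbb P_x)$ come earlier. Up to the action of $\mathrm{GL}_3(K)$ there are thus finitely many graded pieces.

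By Serre vanishing, their twists by $\mathcal L'^j$ are all acyclic for large $j$. The limit argument of Lemma 1 completes the proof. ∎
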